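\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pj}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Prescribing Bergman kernels of infinite rank and the classification of homogeneous Bergman geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which K\"ahler metrics are Bergman metrics? For the complex space forms the answer was completed recently by Bhat, Ganguly, Nandi and Xiao. We answer the question for all homogeneous K\"ahler manifolds of dimension at least two, among complex manifolds whose Bergman space separates points up to finite ambiguity. A homogeneous manifold without compact factor occurs only if it is a bounded homogeneous domain with its own Bergman metric. One with a compact factor occurs exactly when it carries a prequantum line bundle with a nonzero square integrable holomorphic section. Thus flat spaces and continuous families of rescaled bounded symmetric domains, which cannot occur alone, do occur next to a copy of $\pj^1$.

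We also prove two general theorems that replace a weight by a domain without any error. Every weighted Bergman kernel with a positive continuous weight is the Bergman kernel of a domain with one more dimension. On $\C^n$, $n\ge2$, every weight that stays away from $1$ and decays no faster than $e^{-|z|^\gamma}$, $\gamma<1$, has the Bergman kernel of a domain in the same $\C^n$. The range of $\gamma$ is sharp.
\end{abstract}

\section{Introduction}\label{sec1}

Let $M$ be a connected complex manifold of dimension $n$, and let $A^2(M)$ be the Hilbert space of square integrable holomorphic $n$-forms on $M$. We normalize the norm so that, for a domain in $\C^n$, it is the $L^2$ norm for Lebesgue measure. An orthonormal basis $\{\phi_j\}$ gives the Bergman kernel $K_M=\sum\phi_j\wedge\overline{\phi_j}$ and the Bergman--Bochner map $[\phi_0:\phi_1:\cdots]$ into $\pj^N$, $N\le\infty$. Following Kobayashi \cite{Ko}, $M$ has a \emph{Bergman metric} when this map is everywhere defined and is an immersion. The metric is the pull-back $\omega_M=i\partial\bar\partial\log K_M$ of the Fubini--Study form $\omega_{FS}$.

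\begin{definition}
A manifold with a Bergman metric is \emph{Bergman nondegenerate} if its Bergman--Bochner map is injective, and \emph{finitely separated} if this map has finite fibers. A closed set $E\subset M$ is \emph{Bergman negligible} if restriction is a unitary isomorphism $A^2(M)\to A^2(M\setminus E)$.
\end{definition}

Lu \cite{Lu} proved that the ball is the only bounded domain whose Bergman metric is complete and has constant holomorphic sectional curvature. The problem without completeness was taken up by Dong--Wong \cite{DW} and has now been settled for Bergman nondegenerate manifolds. Curvature zero is impossible, by Huang--Li--Treuer \cite{HLT}. Negative curvature forces the manifold to be a ball minus a Bergman negligible set, by Huang--Li \cite{HLT} in the Stein case and Ebenfelt--Treuer--Xiao \cite{ETX1} in general. In positive curvature the metric must be locally $m\,\omega_{FS}$ with $m$ a positive integer. The case $m=1$ was realized in \cite{HLT,HK}, and Bhat--Ganguly--Nandi--Xiao \cite{BGNX} realized every $m$ in every dimension $n\ge2$. Huang--Li \cite{HL} treat Stein manifolds without assuming that points are separated. Locally symmetric Bergman metrics on domains are studied by Loi--Palmieri \cite{LP}, and further local-to-global rigidity theorems are proved in \cite{ETX2}.

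These results are the first cases of two general problems. The second is posed in \cite{BGNX}.

\medskip
\noindent\textbf{Question 1.} Which homogeneous K\"ahler geometries occur as Bergman metrics?

\smallskip
\noindent\textbf{Question 2.} Which real-analytic functions are Bergman kernels of domains?
\medskip

We begin with Question 1. Let $(N,\omega)$ be a simply connected homogeneous K\"ahler manifold. By Dorfmeister--Nakajima \cite{DN},
\begin{equation}\label{eqDN}
N\cong D\times\C^l\times F
\end{equation}
as a complex manifold, where $D$ is a bounded homogeneous domain and $F$ is a flag manifold. Any of the three factors may be a point, and the metric need not be a product. We call $F$ the compact factor.

\begin{definition}
A manifold $M$ is \emph{modelled on} $N$ if some open subset of $(M,\omega_M)$ is holomorphically isometric to an open subset of $(N,\omega)$. We call $N$ a \emph{Bergman model} if some finitely separated manifold is modelled on it. We call $N$ \emph{square integrable} if there is a Hermitian holomorphic line bundle $L\to N$ with curvature form $\omega$ that has a nonzero holomorphic section in $L^2(N,\omega^n)$.
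\end{definition}

\begin{theorem}\label{thm1}
Let $(N,\omega)$ be a simply connected homogeneous K\"ahler manifold of dimension $n\ge2$.
\begin{enumerate}
\item[\rm(1)] Suppose $F$ is a point. Then $N$ is a Bergman model if and only if $N=D$ and $\omega$ is the Bergman metric of $D$. In that case every Bergman nondegenerate manifold modelled on $N$ is biholomorphic to $D$ minus a Bergman negligible set.
\item[\rm(2)] Suppose $\dim F>0$. Then $N$ is a Bergman model if and only if it is square integrable.
\end{enumerate}
\end{theorem}

For symmetric spaces the list is explicit. Below, $D_i$ is an irreducible bounded symmetric domain of genus $p_i$ with Bergman metric $\omega_{D_i}$. Likewise $F_j$ is an irreducible compact Hermitian symmetric space, and $\omega_{F_j}$ is induced by its minimal projective embedding.

\begin{corollary}\label{cor1}
Let $N=\C^l\times\prod_i(D_i,t_i\omega_{D_i})\times\prod_j(F_j,m_j\omega_{F_j})$ have dimension $n\ge2$.
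\begin{enumerate}
\item[\rm(1)] If there is no compact factor, $N$ is a Bergman model if and only if $l=0$ and all $t_i=1$.
\item[\rm(2)] If there is a compact factor, $N$ is a Bergman model if and only if all $m_j$ are integers and all $t_i>1-1/p_i$. If moreover all $t_i\ge1$, then a Bergman nondegenerate domain in $\C^n$ is modelled on $N$.
\end{enumerate}
\end{corollary}

So the nonexistence in the flat case and the rigidity in the negative case both disappear in the presence of a single factor $\pj^1$. For instance, a multiple of $e^{|z_1|^2}(1+|z_2|^2)$ is the Bergman kernel of a domain in $\C^2$. The set of possible curvatures also ceases to be discrete. Products of $\pj^1$ with a disc or with $\C$ show that every number in $(-1,2]$ is the constant scalar curvature $\operatorname{tr}_\omega\Ric$ of the Bergman metric of such a domain.

We turn to Question 2. Let $Y\subseteq\C^k$ be a domain (a point if $k=0$), and put $V=Y\times\C^d$ with coordinates $(y,w)$. For a weight $\rho>0$ on $V$, let $A^2(V,\rho)$ be the weighted Bergman space. Let $A^2_m(V,\rho)$ be its subspace of functions that are polynomials of degree at most $m$ in $w$.

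\begin{theorem}\label{thm2}
Let $d\ge1$, $k+d\ge2$, $m\ge0$, and let $\rho>0$ be continuous on $V$.
\begin{enumerate}
\item[\rm(1)] If $\rho<1$, there is a domain $\Omega\subseteq V$ such that restriction is a unitary isomorphism from $A^2_m(V,\rho)$ onto $A^2(\Omega)$.
\item[\rm(2)] If $k\ge1$ and $\sup_w\rho(y,w)$ is locally bounded on $Y$, there is a connected manifold $M$ with a local biholomorphism $\pi:M\to V$ with finite fibers, such that $f\mapsto\pi^*(f\,dy\wedge dw)$ is a unitary isomorphism from $A^2_m(V,\rho)$ onto $A^2(M)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor2}
Let $W>0$ be continuous on $Y$, and let $K_W(y)$ be the kernel of $A^2(Y,W)$ on the diagonal.
\begin{enumerate}
\item[\rm(1)] If $k\ge1$, then $K_W(y)$ is the Bergman kernel of a domain in $Y\times\C$.
\item[\rm(2)] If $d\ge1$, $k+d\ge2$ and $W$ is bounded, then $CK_W(y)(1+|w|^2)^m$ is the Bergman kernel of a domain in $Y\times\C^d$ for every $C>\frac{(m+d)!}{\pi^d\,m!}\sup W$.
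\end{enumerate}
\end{corollary}

For $k=0$, part (2) gives the kernels of \cite[Theorem 1.1]{BGNX} with an explicit range of $C$, although our domains are not Reinhardt. Part (1) should be compared with the Forelli--Rudin construction \cite{Li}, in which $K_W$ appears only as the restriction of a Bergman kernel to a slice.

The kernels above are polynomial in some variables. Our last theorem shows that this is not essential, and locates the threshold.

\begin{theorem}\label{thm3}
Let $n\ge2$.
\begin{enumerate}
\item[\rm(1)] Let $\rho$ be measurable on $\C^n$ with $c\,e^{-|z|^\gamma}\le\rho\le1-c$, where $c>0$ and $0<\gamma<1$. Then there is a domain $\Omega\subseteq\C^n$ such that restriction is a unitary isomorphism from $A^2(\C^n,\rho)$ onto $A^2(\Omega)$.
\item[\rm(2)] Let $\rho>0$ be continuous with $\int e^{\epsilon|z|}\rho<\infty$ for some $\epsilon>0$. Then the kernel of $A^2(\C^n,\rho)$ is not the Bergman kernel of any domain in $\C^n$.
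\end{enumerate}
\end{theorem}

Taking $\rho$ proportional to $e^{-|z|^\gamma}$, we see that some positive multiple of
\[
\sum_{j\ge0}\frac{(j+n-1)!}{j!\;\Gamma\big((2j+2n)/\gamma\big)}\,|z|^{2j}
\]
is the Bergman kernel of a domain if and only if $\gamma<1$. The value $\gamma=2$ is the flat case.

\begin{remark}
Some questions remain open. In Theorem \ref{thm1}(2) we obtain a domain only when a certain weight is bounded; in general we use finitely many sheets over each point. We do not know whether points can always be separated, for instance when $t_i<1$ in Corollary \ref{cor1}. We also do not know whether finite separation is needed in Theorem \ref{thm1}(1). It is not needed for the necessity in (2). Finally, Theorems \ref{thm2} and \ref{thm3} answer Question 2 for large classes of kernels, not for all.
\end{remark}

We briefly describe the method. As in Wiegerinck \cite{Wi} and in \cite{HLT,BGNX}, thin unbounded pieces of the domain remove unwanted functions. The main difficulty is to match infinitely many moments exactly, which is beyond the finite-dimensional fixed point argument of \cite{BGNX}. For Theorem \ref{thm2} we replace the weight on each circle $\{(y,\zeta w):|\zeta|=1\}$ by a union of arcs with the same low Fourier coefficients. This is the classical solution of Markov's moment problem \cite{KN}, made continuous in parameters. For Theorem \ref{thm3} we push the errors to infinity, using the estimate behind Krein's criterion for indeterminacy of moments (see \cite{Koo}). The necessity in Theorem \ref{thm1} rests on uniqueness in the moment problem, a tool used earlier in \cite{ETX1,BGNX}. Here uniqueness holds only in the noncompact directions, and we exploit it fiber by fiber.

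The two analytic tools are in \S\ref{sec2}. The domains are constructed in \S\ref{sec3}, which proves Theorems \ref{thm2} and \ref{thm3} and Corollary \ref{cor2}. Theorem \ref{thm1} and Corollary \ref{cor1} are proved in \S\ref{sec4}.

\section{Analytic preliminaries for the constructions}\label{sec2}

We write $\T$ for the unit circle, $\chi_E$ for the characteristic function of $E$, and $E_y$ for the fiber over $y$ of a subset $E$ of a product. Integrals with no indicated measure are Lebesgue integrals.

\subsection{Replacing a density on the circle by arcs}

\begin{lemma}\label{lmarcs}
Let $\mathcal B$ be a connected manifold, let $\rho:\mathcal B\times\T\to(0,1)$ be continuous, and let $m\ge0$. There is an open set $E\subseteq\mathcal B\times\T$ such that:
\begin{enumerate}
\item[\rm(a)] for each $b$, the functions $\chi_{E_b}$ and $\rho(b,\cdot)$ have the same Fourier coefficients of orders $-m,\dots,m$;
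\item[\rm(b)] each component of $E$ projects onto $\mathcal B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_b$ be the holomorphic function on the unit disc whose real part is the Poisson integral of $\rho(b,\cdot)$ and whose value at $0$ is real. Let $\varphi$ be a conformal map from the disc onto the strip $\{0<\operatorname{Re}<1\}$ that takes the upper semicircle to $\{\operatorname{Re}=1\}$ and the lower one to $\{\operatorname{Re}=0\}$. Put $s_0=\varphi^{-1}\circ h_b$.

The values of $h_b$ lie in a narrower strip, so $s_0$ is not a finite Blaschke product. Therefore the Schur algorithm
\[
\gamma_j=s_j(0),\qquad s_{j+1}=\frac{s_j-\gamma_j}{z(1-\bar\gamma_js_j)}
\]
gives $|\gamma_j|<1$ for all $j$. The numbers $\gamma_0,\dots,\gamma_m$ are continuous functions of the first $m+1$ Taylor coefficients of $s_0$, hence of $b$.

Run the recursion backwards with $s_{m+1}$ replaced by the constant $1$. We obtain a Blaschke product $B_b$ of degree $m+1$, continuous in $b$, with $B_b-s_0=O(z^{m+1})$. Set
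\[
E=\{(b,\zeta):\operatorname{Im}B_b(\zeta)>0\}.
\]
The real part of $\varphi\circ B_b$ is the Poisson integral of $\chi_{E_b}$, and $\varphi\circ B_b-h_b=O(z^{m+1})$. This proves (a).

The map $(b,\zeta)\mapsto(b,B_b(\zeta))$ is a covering of $\mathcal B\times\T$, and $E$ is the preimage of the connected set $\mathcal B\times\{\operatorname{Im}\zeta>0\}$. Each component of $E$ maps onto this set, which proves (b).
\end{proof}

\subsection{Functions of order less than one}\label{sec22}

Fix $0<\beta<1$ and put $\nu(z)=e^{-|z|^\beta}$ on $\C^n=\R^{2n}$. Let $\mathcal E=A^2(\C^n,\nu)$, and let $\mathcal F$ be the real span of the functions $|f|^2$ with $f\in\mathcal E$. Write $B_R=\{|z|<R\}$.

\begin{lemma}\label{lmkrein}
For all $R,\epsilon>0$ there is $\delta>0$ with the following property. Suppose $u$ is a bounded real function supported in $\overline{B_R}$, and $|\int Pu|\le\delta\|P\|_{C^1(B_R)}$ for all $P\in\mathcal F$. Then there is a real measurable function $v$, vanishing on $B_R$, such that
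\[
|v|\le\epsilon\nu,\qquad \int P\,(u+v)=0\quad\text{for all }P\in\mathcal F.
\]
\end{lemma}

\begin{proof}
By the mean value inequality, each $f\in\mathcal E$ satisfies $\log|f(z)|\le C_f(1+|z|^\beta)$. Hence each $P\in\mathcal F$ extends from $\R^{2n}$ to an entire function on $\C^{2n}$ of order at most $\beta$.

Let $\zeta\in\C^{2n}$ have no real coordinate, and let $p_\zeta(x)$ be the product of the Poisson kernels of the half-planes containing $\zeta_1,\dots,\zeta_{2n}$. Since $\beta<1$, the Phragm\'en--Lindel\"of principle applies in each variable. Together with Jensen's inequality it gives
\begin{align*}
\log|P(\zeta)|&\le\int\log\big(|P|\nu\big)\,p_\zeta+\int|x|^\beta p_\zeta\\
&\le\log\|P\nu\|_{L^1}+\sum_j\log\frac1{|\operatorname{Im}\zeta_j|}+C(1+|\zeta|^\beta),
\end{align*}
where $C$ is independent of $P$. The right side is locally integrable in $\zeta$, and the left side is plurisubharmonic. Averaging over unit polydiscs, we get
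\begin{equation}\label{eqnormal}
\sup_{|\zeta|\le r}|P(\zeta)|\le C_r\|P\nu\|_{L^1}\qquad(r>0).
\end{equation}

We claim that $\|P\nu\|_{L^1}\le C'_R\int_{|z|>R}|P|\nu$ on $\mathcal F$. Otherwise there are $P_j$ with $\|P_j\nu\|_{L^1}=1$ and $\int_{|z|>R}|P_j|\nu\to0$. By \eqref{eqnormal}, a subsequence converges locally uniformly on $\C^{2n}$. The limit vanishes on $\R^{2n}\setminus B_R$, hence identically. Then $\int_{B_R}|P_j|\nu\to0$ along the subsequence too, a contradiction.

By the claim, \eqref{eqnormal} and Cauchy's estimates, $\|P\|_{C^1(B_R)}\le C''_R\int_{|z|>R}|P|\nu$. Take $\delta=\epsilon/C''_R$. Then $P\mapsto-\int Pu$ is a functional of norm at most $\epsilon$ on a subspace of $L^1(\{|z|>R\},\nu)$. The Hahn--Banach theorem gives $v$.
\end{proof}

\section{Construction of the domains and proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec3}

In \S\S\ref{sec31}--\ref{sec33} the notation is that of Theorem \ref{thm2}. The circle acts on $V$ by $(y,w)\mapsto(y,\zeta w)$, and ``invariant'' refers to this action. We first build a thin invariant skeleton that forces square integrable functions to be polynomials in $w$. We then correct the weight for the mass of the skeleton and apply Lemma \ref{lmarcs} on every orbit.

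\subsection{The skeleton}\label{sec31}

\begin{lemma}\label{lmskeleton}
Let $\varepsilon>0$ be a continuous function on $Y$. There is a connected invariant open set $S\subseteq V$ containing $Y\times\{0\}$ such that:
\begin{enumerate}
\item[\rm(a)] $\int_{S_y}(1+|w|)^{2m}\le\varepsilon(y)$ for all $y$;
\item[\rm(b)] $\int_{S_y}\phi(y,w)$ is continuous in $y$ whenever $\phi$ is continuous and $|\phi|\le C(1+|w|)^{2m}$;
\item[\rm(c)] every $f\in A^2(S)$ is a polynomial of degree at most $m$ in $w$, with coefficients holomorphic on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $k\ge1$. Fix any ball $Y_0\Subset Y$. Choose continuous functions $b,h:Y\to[0,1]$ such that $\{b>0\}=Y_0$, $b=h=1$ on a smaller ball $Y_*$, and $h$ vanishes somewhere in $Y_0$. For a continuous function $a>0$ on $Y$ and a constant $0<\eta<1$, put
\[
S_0=\{|w|<a(y)\},\qquad
S_j=\Big\{\big||w|-2^jh(y)\big|<\eta\,2^{-j(2m+2d)}b(y)\Big\}\quad(j\ge1),
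\]
and $S=\bigcup_{j\ge0}S_j$. For $j\ge1$, the fibers of $S_j$ over $Y_0$ are connected and contain the point $(2^jh(y),0,\dots,0)$. So $S_j$ is connected, and it meets $S_0$ where $h=0$. Thus $S$ is connected.

If $k=0$, then $d\ge2$. We take $b=h=1$ and $Y_*=Y$, and we add to $S$ the invariant set
\[
\{|w_2|^2+\dots+|w_d|^2<\eta\,e^{-|w_1|^2}\},
\]
which joins all the $S_j$.

For $j\ge1$, the integral of $(1+|w|)^{2m}$ over $(S_j)_y$ is at most $C\eta2^{-j}$. So (a) holds if $a$ and $\eta$ are small. As $y\to y'$, the characteristic function of each $(S_j)_y$ converges almost everywhere to that of $(S_j)_{y'}$. Together with the bound $C\eta 2^{-j}$, this gives (b).

To prove (c), let $f\in A^2(S)$, and for $p\ge0$ put
\[
f_p(y,w)=\frac1{2\pi}\int_0^{2\pi}f(y,e^{i\theta}w)e^{-ip\theta}\,d\theta .
\]
Then $f_p\in A^2(S)$. On $S_0$ it is the Taylor term of $f$ of degree $p$ in $w$, a homogeneous polynomial whose coefficients are holomorphic on $Y$. Since $S$ is connected, $f_p$ equals this polynomial on all of $S$.

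If $y\in Y_*$ and $f_p(y,\cdot)\ne0$, then the integral of $|f_p|^2$ over $(S_j)_y$ is comparable to $2^{j(2p-2m-1)}$. This is unbounded in $j$ when $p>m$. Hence, for $p>m$, we have $f_p(y,\cdot)=0$ for almost every $y\in Y_*$, and so $f_p=0$. Therefore $f=\sum_{p\le m}f_p$ on $S_0$, and then on $S$.
\end{proof}

Note that (c) holds for every choice of the function $a$. This will be used in \S\ref{sec33}.

\subsection{Proof of Theorem \ref{thm2}(1) and Corollary \ref{cor2}}\label{sec32}

\noindent\textbf{Step 1. Correcting the weight.}
Let $\mathcal M$ be the finite-dimensional space of real polynomials of degree at most $m$ in $w$ and at most $m$ in $\bar w$. Fix a continuous function $\tau\ge0$ on $\C^d$, not identically zero and supported in $\{|w|\le1\}$. Let $S$ be the skeleton for a function $\varepsilon$ to be chosen. We look for $q_y\in\mathcal M$ with
\begin{equation}\label{eqlinear}
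\int_{\C^d\setminus S_y}p\,q_y\,\tau=-\int_{S_y}p\,(1-\rho)\qquad\text{for all }p\in\mathcal M.
\end{equation}
The form $\int pq\tau$ is positive definite on $\mathcal M$. By Lemma \ref{lmskeleton}(a), the form on the left of \eqref{eqlinear} differs from it by $O(\varepsilon(y))$, and the functional on the right is $O(\varepsilon(y))$. The implied constants depend only on $m$, $d$ and $\tau$. So for small $\varepsilon$ there is a unique solution, and $q_y=O(\varepsilon(y))$. It is continuous in $y$ by Lemma \ref{lmskeleton}(b).

Take $\varepsilon(y)$ to be a small multiple of $\min_{|w|\le1}\min(\rho,1-\rho)$. Then
\[
\rho'(y,w)=\rho(y,w)+\tau(w)q_y(w)
\]
is continuous with values in $(0,1)$. Equation \eqref{eqlinear} says that
\begin{equation}\label{eqcorrected}
\int_{\C^d}p\,\big(\chi_{S_y}+(1-\chi_{S_y})\rho'-\rho\big)=0\qquad(p\in\mathcal M,\ y\in Y),
\end{equation}
and this integral converges absolutely.

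\smallskip
\noindent\textbf{Step 2. The domain.}
The circle action identifies $\{w_1\ne0\}\subset V$ with $\mathcal B\times\T$, where $\mathcal B=\{(y,w):w_1>0\}$ is connected. Let $E$ be the open set given by Lemma \ref{lmarcs} for $\rho'$, and put
\[
\Omega=S\cup E .
\]
Each component of $E$ meets every orbit in $\{w_1\neq0\}$, and so it meets the invariant open set $S$. Hence $\Omega$ is a domain.

Let $P$ be a polynomial in $w$ of degree at most $m$. Along each orbit, $|P|^2$ is a trigonometric polynomial of degree at most $m$. Since $S$ and Lebesgue measure are invariant, Lemma \ref{lmarcs}(a) and \eqref{eqcorrected} give
\begin{equation}\label{eqfiber}
\int_{\Omega_y}|P|^2=\int_{S_y}|P|^2+\int_{\C^d\setminus S_y}|P|^2\rho'=\int_{\C^d}|P|^2\rho
\end{equation}
for every $y$, where both sides may be infinite.

If $f\in A^2(\Omega)$, then by Lemma \ref{lmskeleton}(c) and the identity theorem, $f$ is a polynomial of degree at most $m$ in $w$ with coefficients holomorphic on $Y$. For any such polynomial, integrating \eqref{eqfiber} in $y$ gives $\int_\Omega|f|^2=\int_V|f|^2\rho$. This proves Theorem \ref{thm2}(1). \qed

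\medskip
\noindent\textbf{Proof of Corollary \ref{cor2}.}
For (1), take $m=0$, $d=1$ and $\rho=\frac12\exp\big(-\pi|w|^2/2W(y)\big)$. The integral of $\rho$ in $w$ is $W(y)$. For (2), take
\[
\rho=\frac{W(y)}{C}\,\frac{(m+d)!}{\pi^d\,m!}\,(1+|w|^2)^{-m-d-1}<1 .
\]
On each fiber the monomials $w^\alpha$, $|\alpha|\le m$, are orthogonal, with squared norms $\frac{W(y)}C\,\frac{\alpha!(m-|\alpha|)!}{m!}$. The multinomial theorem gives the stated kernel. \qed

\subsection{Unbounded weights and proof of Theorem \ref{thm2}(2)}\label{sec33}

Choose a locally finite continuous partition of unity $1=\sum_{i\ge0}\psi_i$ on $Y$ such that $\psi_0>0$ everywhere, $Y_i=\{\psi_i>0\}$ is a ball for $i\ge1$, and $\psi_i\rho<1$ for all $i$. To obtain it, first choose a small $\psi_0$. Then decompose $1-\psi_0$ into functions supported in relatively compact balls, and split each of these into finitely many equal parts.

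Apply \S\ref{sec32} to the weights $\psi_i\rho$. We obtain domains $\Omega_0\subseteq V$ and $\Omega_i\subseteq Y_i\times\C^d$, $i\geq 1$, which satisfy \eqref{eqfiber} for these weights. In constructing the skeleton of $\Omega_0$, take the ball $Y_0$ so small that $\overline{Y_0}$ contains no $Y_i$ with $i\ge1$.

Both $\Omega_0$ and $\Omega_i$ are neighborhoods of $Y_i\times\{0\}$. So we can choose pairwise disjoint closed flat discs $\delta_i\subset\Omega_0\cap\Omega_i$ of real codimension one that miss $\{w=0\}$ and $\overline{Y_0}\times\C^d$. The family $\{\delta_i\}$ is locally finite. In the disjoint union of all the $\Omega_i$, slit $\Omega_0$ and $\Omega_i$ along $\delta_i$, discard the rim of $\delta_i$, and glue the sides of the two slits crosswise. The result is a connected manifold $M$ with a local biholomorphism $\pi:M\to V$ that has finite fibers. It differs from the disjoint union by a set of measure zero.

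After shrinking the function $a$, the skeleton of $\Omega_0$ misses all the slits, so it embeds in $M$. By Lemma \ref{lmskeleton}(c) and the identity theorem, every element of $A^2(M)$ has the form $\pi^*(f\,dy\wedge dw)$, where $f$ is a polynomial of degree at most $m$ in $w$ with coefficients holomorphic on $Y$. For any such $f$ the squared norm is
\[
\sum_i\int_{\Omega_i}|f|^2=\sum_i\int_V|f|^2\psi_i\rho=\int_V|f|^2\rho .
\]
This proves Theorem \ref{thm2}(2). \qed

\subsection{Slowly decreasing weights and proof of Theorem \ref{thm3}}\label{sec34}

We first prove (1). Fix $\gamma<\beta<1$ and use the notation of \S\ref{sec22}. Choose $\epsilon>0$ with $4\epsilon\nu\le\min(\rho,1-\rho)$. Put $A_j=\{j\le|z|<j+1\}$ for $j\ge0$, and let $\ell$ be a fixed ray from the origin.

\smallskip
\noindent\textbf{Step 1. The induction.}
We construct sets $E_j\subseteq A_j$ and functions $v_j$ that vanish on $B_{j+1}$ and satisfy $|v_j|\le2^{-j}\epsilon\nu$. Suppose this has been done for the indices less than $j$, and put $\rho_j=\rho+\sum_{i<j}v_i$. On $A_j$ we have
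\[
\lambda_j\le\rho_j<1,\qquad\lambda_j:=\tfrac c2\,e^{-(j+1)^\gamma}.
\]
Cut $A_j$ into thin spherical layers. Up to a null set, cut each layer into cells
\[
Q=\{r<|z|<r',\ z/|z|\in U\},
\]
where $U$ is a small connected open subset of the sphere. In each cell keep the part $\{r<|z|<r_Q\}$ whose volume is $\int_Q\rho_j$. Up to a null set, the kept parts of a layer cover the open shell with inner radius $r$ that occupies the fraction $\lambda_j$ of the layer. Add this shell to them. Each layer then carries a connected open set. Let $E_j$ be the union of these sets and of
\[
T_j=\{z\in A_j:\operatorname{dist}(z,\ell)<\eta_j\},\qquad 0<\eta_j\le\eta_{j-1}.
\]

Put $u_j=\chi_{E_j}-\rho_j\chi_{A_j}$. Apart from the contribution of $T_j$, this function has integral zero on every cell. So if the cells and $\eta_j$ are small enough, $u_j$ satisfies the hypothesis of Lemma \ref{lmkrein} for the radius $j+1$ and the constant $2^{-j}\epsilon$. The lemma provides $v_j$ with
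\begin{equation}\label{equv}
\int P\,(u_j+v_j)=0\qquad(P\in\mathcal F).
\end{equation}

\noindent\textbf{Step 2. The domain.}
Put $\Omega=\bigcup E_j$. Since $\eta_j$ is nonincreasing, $T=\bigcup T_j$ is open and star-shaped about the origin. It meets every shell, so $\Omega$ is a domain.

Let $f\in A^2(\Omega)$. By Hartogs' theorem, the restriction of $f$ to each shell extends to the ball bounded by its outer sphere. The extension agrees with $f$ on the part of $T$ in that ball, which is connected. So all the extensions have the same germ at $0$, and $f$ is the restriction of an entire function.

The mean $\mu(r)$ of $|f|^2$ over $\{|z|=r\}$ is nondecreasing in $r$. Therefore
\[
\lambda_j\Vol(A_j)\,\mu(j)\le\int_\Omega|f|^2 ,
\]
and $f\in\mathcal E$ because $\beta>\gamma$. We also have $A^2(\C^n,\rho)\subseteq\mathcal E$.

\smallskip
\noindent\textbf{Step 3. The norms.}
On $B_J$ we have $\chi_\Omega-\rho=\sum_{j<J}(u_j+v_j)$, and $u_j$ vanishes outside $B_J$ for $j<J$. So for $f\in\mathcal E$, \eqref{equv} gives
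\[
\Big|\int_{B_J}|f|^2(\chi_\Omega-\rho)\Big|=\Big|\sum_{j<J}\int_{|z|\ge J}|f|^2v_j\Big|\le2\epsilon\int_{|z|\ge J}|f|^2\nu .
\]
The right side tends to zero as $J\to\infty$. Hence $\int_\Omega|f|^2=\int|f|^2\rho$ for all $f\in\mathcal E$, where both sides may be infinite. This proves (1).

\smallskip
For (2), suppose that the two kernels agree on a domain $\Omega$. A reproducing kernel determines its Hilbert space, so restriction is an isometry from $A^2(\C^n,\rho)$ to $A^2(\Omega)$. The first space contains all polynomials. Thus the measures with densities $\rho$ and $\chi_\Omega$ have the same moments. A positive measure with a finite exponential moment is determined by its moments, so $\rho=\chi_\Omega$ almost everywhere. This is impossible for a positive integrable function. \qed

\section{Homogeneous models and proof of Theorem \ref{thm1}}\label{sec4}

\subsection{Known results}\label{sec41}

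Let $G$ be the identity component of the group of holomorphic isometries of $N$. It acts transitively, with compact isotropy groups. Let $dV$ be the volume form of $\omega$. We use the following results.

\begin{enumerate}
\item[(A)] (Dorfmeister--Nakajima \cite{DN}.) There is a holomorphic fiber bundle $p:N\to D$ over a bounded homogeneous domain. Each fiber $N_t$, with the induced metric, is the product of a flat $\C^l$ and a flag manifold $F$ with a homogeneous K\"ahler metric. As a complex manifold $N$ is the product \eqref{eqDN}.
\item[(B)] (Calabi \cite{Ca}.) A local holomorphic isometry from a simply connected real-analytic K\"ahler manifold into a projective Hilbert space extends to the whole manifold. Two linearly full holomorphic maps from a connected manifold into such spaces that pull back $\omega_{FS}$ to the same form differ by a projective unitary map.
\item[(C)] (Di Scala--Ishi--Loi \cite{DIL}.) A holomorphic isometric immersion of a homogeneous K\"ahler manifold into $\pj^N$, $N\le\infty$, is injective.
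\end{enumerate}

Bounded holomorphic functions are constant on the fibers of $p$. So $G$ permutes the fibers and acts transitively on $D$. We write $dV=dV_t\,dt$, where $dV_t$ is the volume form of $N_t$ and $dt$ is a $G$-invariant volume form on $D$.

Suppose $L$ has curvature $\omega$, and let $A^2(N,L)$ be its space of square integrable holomorphic sections. Since $N$ is simply connected, each $g\in G$ lifts to an isometry of $L$. Hence, for an orthonormal basis of $A^2(N,L)$,
\begin{equation}\label{eqrawnsley}
\sum_j|s_j|^2\ \text{ is constant on }N .
\end{equation}
This observation goes back to Rawnsley \cite{Ra}.

\subsection{Sufficiency}\label{sec42}

In Theorem \ref{thm1}(1), the domain $D$ is modelled on itself. Now assume that $d=\dim F>0$ and $A^2(N,L)\ne0$. Put $Y=D\times\C^l$, which is a contractible Stein domain. Since $H^q(F,\mathcal O)=0$ for $q>0$, the bundle $L$ is holomorphically the pull-back of an ample line bundle $L_F$ on $F$.

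Let $\C^d\subset F$ be the big cell, and put $V=Y\times\C^d\subset N$. Every ample line bundle on $F$ has a section with no zeros on the big cell. Let $e$ be such a section of $L_F$. For the anticanonical bundle, such a section is given by $\partial_{w_1}\wedge\dots\wedge\partial_{w_d}$. Define the weight $\rho$ on $V$ as the density of $|e|^2dV$ with respect to Lebesgue measure. Up to a constant, it is the squared norm of
\[
e\otimes(\partial_{y_1}\wedge\dots\wedge\partial_{y_k}\wedge\partial_{w_1}\wedge\dots\wedge\partial_{w_d}).
\]
So $\rho$ is positive on $V$ and extends continuously to $Y\times F$. In particular $\sup_w\rho$ is locally bounded.

Square integrable holomorphic sections extend across the hypersurface $N\setminus V$. Thus $f\mapsto fe$ identifies $A^2(V,\rho)$ with $A^2(N,L)$. In the frame $e$, the sections of $L_F$ are polynomials of degree at most some $m$. Therefore $A^2(V,\rho)=A^2_m(V,\rho)$. By \eqref{eqrawnsley}, the kernel of this space is a positive multiple of $|e|^{-2}$, and $i\partial\bar\partial\log|e|^{-2}=\omega$.

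If $\rho$ is bounded, which is always so when $Y$ is a point, multiply it by a small constant and apply Theorem \ref{thm2}(1). Otherwise apply Theorem \ref{thm2}(2). In both cases we get $\pi:M\to V$ with $\omega_M=\pi^*\omega$. The Bergman--Bochner map of $M$ is the composition of $\pi$ with the map defined by $A^2(N,L)$, which is injective by (C). So $M$ is finitely separated. If $\rho$ is bounded, $M$ is a Bergman nondegenerate domain in $\C^n$.

\subsection{Necessity of square integrability}\label{sec43}

Let $M$ be any complex manifold whose Bergman metric is modelled on $N$. Put $\HH=A^2(M)$, and let $\beta:M\to\pj(\HH^*)$ be the Bergman--Bochner map. By (B), $\beta$ and the given local isometry define a linearly full holomorphic isometric immersion $\Phi:N\to\pj(\HH^*)$. It is injective by (C).

Since $N$ is complete and both metrics are real-analytic, the local isometry from $M$ to $N$ continues along every path in $M$ \cite[Ch.~VI, \S6]{KoNo}. Each continuation $\pi$ satisfies $\Phi\circ\pi=\beta$. So $\pi:M\to N$ is a single-valued local holomorphic isometry.

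Let $L=\Phi^*\mathcal O(1)$ with its Fubini--Study norm. Then $\pi^*L$ is the canonical bundle of $M$, and $\HH$ is a space of sections of $L$. Regard $K_M$ as a volume form, write $K_M=\rho_M\,\pi^*dV$, and put
\[
\rho(x)=\sum_{\pi(z)=x}\rho_M(z)\in[0,\infty].
\]
By the change of variables formula,
\begin{equation}\label{eqH}
\HH=\Big\{s\in H^0(N,L):\int_N|s|^2\rho\,dV<\infty\Big\},\qquad\|s\|^2=\int_N|s|^2\rho\,dV .
\end{equation}

\begin{proposition}\label{propnec}
There is $c_0>0$ with $\|s\|^2=c_0\int_N|s|^2dV$ for all $s\in\HH$. In particular $N$ is square integrable. If $F$ is a point, then $\rho$ is almost everywhere equal to a positive constant.
\end{proposition}

\begin{proof}
\textbf{Step 1: uniqueness of moments on the base.}
By (B), each $g\in G$ lifts to an isometry of $L$ that acts unitarily on $\HH$. By \eqref{eqH}, bounded holomorphic functions on $N$ are multipliers of $\HH$. Let $\varphi,\psi$ be holomorphic polynomials on the bounded domain $D$, regarded as functions on $N$. Computing $\langle\varphi s,\psi s\rangle$ before and after applying $g$, we get
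\[
\int_N\varphi\bar\psi\,|s|^2\rho\,dV=\int_N\varphi\bar\psi\,|s|^2(\rho\circ g)\,dV .
\]
By the Stone--Weierstrass theorem, the finite measures $|s|^2\rho\,dV$ and $|s|^2(\rho\circ g)\,dV$ have the same image on $D$.

Let $k_x\in\HH$ be a unit vector representing evaluation at $x$. Then $\kappa(x,x')=|k_x(x')|^2$ is symmetric and $G$-invariant. Put
\[
q(x,t)=\int_{N_t}\kappa(x,x')\rho(x')\,dV_t(x').
\]
Taking $s=k_x$ above, we obtain, for each $g$ and $x$,
\begin{equation}\label{eqcov}
q(gx,gt)=q(x,t)\quad\text{for almost every }t\in D .
\end{equation}

\noindent\textbf{Step 2: $q$ is constant along almost every fiber.}
For a compact set $B\subset N$, the mean value inequality gives
\[
\sup_{x\in B}\kappa(x,x')\le C\int_{B'}\kappa(x,x')\,dV(x),
\]
where $B'$ is a compact neighborhood of $B$ and $C$ is independent of $x'$. The right side is integrable against $\rho\,dV$, since $\|k_x\|=1$. So there is a set $D_0\subseteq D$ of full measure such that, for $t\in D_0$, the integrand defining $q(x,t)$ has an integrable majorant locally uniformly in $x$. In particular $q(\cdot,t)$ is continuous for $t\in D_0$.

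Apply \eqref{eqcov} to a countable dense set of points $x$ and use Fubini's theorem. We find $t_0\in D_0$ such that, for almost every $g$,
\[
gt_0\in D_0\qquad\text{and}\qquad q(gx,gt_0)=q(x,t_0)\ \text{ for all }x.
\]
For almost every $t$, these $g$ are dense in $\{g:gt_0=t\}$. Fix $x_0\in N_{t_0}$. The points $gx_0$ are then dense in $N_t$. Hence, with $c=q(x_0,t_0)$, for almost every $t$ we have
\begin{equation}\label{eqconst}
q(x,t)=c\quad\text{for all }x\in N_t .
\end{equation}

\noindent\textbf{Step 3: the norm on a fiber.}
Let $\HH_t$ be the space of restrictions of elements of $\HH$ to $N_t$, with the quotient norm $\|\cdot\|_t$. Its reproducing kernel has pointwise norm $1$ on the diagonal.

By (A), the space $A^2(N_t,L)$ is the tensor product of a Fock space and the space of sections of an ample line bundle on $F$. It is therefore nonzero, and its kernel has constant norm on the diagonal, as in \eqref{eqrawnsley}. A reproducing kernel is determined by its diagonal. So $\HH_t=A^2(N_t,L)$ and
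\[
\|s\|_t^2=c_1\int_{N_t}|s|^2dV_t,
\]
where $c_1$ is independent of $t$ by homogeneity.

Let $t\in D_0$ satisfy \eqref{eqconst}. Then the Hermitian forms $\int_{N_t}|s|^2\rho\,dV_t$ and $c\|s\|_t^2$ agree on the vectors $k_x$, $x\in N_t$. Take local antiholomorphic frames for these vectors. By the majorant in Step 2, both forms give sesqui-holomorphic functions of a pair of points, and these functions agree on the diagonal. So the two forms agree on the span of the $k_x$. They then agree on its closure $\HH_t$, because norm convergence implies pointwise convergence. Integrating in $t$ gives
\[
\|s\|^2=cc_1\int_N|s|^2dV ,
\]
and $c>0$ since $\HH\ne0$.

Finally, suppose $F$ is a point. Then $N_t=\C^l$ and $\kappa(x,x')=e^{-|x-x'|^2}$ in suitable linear coordinates. So \eqref{eqconst} says that the convolution of $\rho|_{N_t}$ with a Gaussian equals $c$. By uniqueness of the two-sided Laplace transform, $\rho|_{N_t}$ is almost everywhere equal to a positive constant that does not depend on $t$.
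\end{proof}

Together with \S\ref{sec42}, this proves Theorem \ref{thm1}(2).

\subsection{The case without compact factor}\label{sec44}

Assume now that $F$ is a point and $M$ is finitely separated. Then $\pi$ has finite fibers. Their cardinality is lower semicontinuous. By Baire's theorem, $\pi(M)$ contains an open set on which the cardinality is bounded, and hence a smaller one on which it is constant. So there is a coordinate ball $O\subset N$ whose preimage consists of $r\ge1$ disjoint copies of $O$.

Write $\omega=i\partial\bar\partial\phi$ on $O$. On the $j$th copy the Bergman kernel is $|f_j|^2e^\phi$, with $f_j$ holomorphic and nowhere zero. By Proposition \ref{propnec},
\[
\sum_{j=1}^r|f_j|^2=\mathrm{const}\cdot e^{-\phi}\det(\phi_{a\bar b})\quad\text{on }O .
\]
Thus $\Psi=[f_1:\dots:f_r]$ pulls back $\omega_{FS}$ to the $G$-invariant form $\eta=-\Ric(\omega)-\omega$.

\medskip
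\noindent\textbf{Claim.} $\eta=0$.

\smallskip
\noindent\textbf{Proof of Claim.}
We may assume that $\Psi$ is linearly full. For $g\in G$ near the identity, (B) shows that $\Psi\circ g$ and $\Psi$ differ by a unique projective unitary map. So $\Psi$ is equivariant for a homomorphism $u:\mathfrak g\to\mathfrak{su}(r)$.

Write $u(\mathfrak g)=\mathfrak z\oplus\mathfrak s$, with $\mathfrak z$ abelian and $\mathfrak s$ compact semisimple. By Levi's theorem, $\mathfrak s$ is the isomorphic image of a subalgebra $\mathfrak s'\subseteq\mathfrak g$, and $\mathfrak s'$ generates a compact subgroup of $G$. Since $N$ is contractible, the isotropy groups are maximal compact subgroups of $G$. After conjugation we may therefore assume that $\mathfrak s'$ vanishes at a point $x\in O$. Conjugation does not change $u(\mathfrak s')$, because it preserves the ideal $\ker u$ and $\mathfrak s$ is the derived algebra of $u(\mathfrak g)$.

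It follows that the image of $d\Psi_x$ is spanned by the vector fields of $\mathfrak z$. Commuting skew-Hermitian matrices have isotropic orbits in projective space. So $\eta$ vanishes at $x$, and by invariance it vanishes everywhere. \qed

\medskip
Thus $\Ric(\omega)=-\omega$. Since $N$ is simply connected, $L$ is isomorphic, as a Hermitian holomorphic line bundle, to the canonical bundle of $N$. Proposition \ref{propnec} then gives $A^2(N)\ne0$. But $A^2(D\times\C^l)=0$ for $l>0$, so $N=D$. The $G$-invariant volume forms $dV$ and $K_D$ are proportional, so $\omega=-\Ric(\omega)=\omega_D$.

Suppose in addition that $M$ is Bergman nondegenerate. Then $\pi$ is injective, and we regard $M$ as a subdomain of $D$. Its complement has measure zero because $\rho>0$ almost everywhere, and $\rho_M$ is constant. We now have two isomorphisms between $L|_M$ and the canonical bundle of $M$: the one from \S\ref{sec43} and the one just found. Their quotient is a holomorphic function of constant modulus, hence a constant. So every element of $A^2(M)$ extends holomorphically to $D$, with the same norm. This means that $D\setminus M$ is Bergman negligible, and Theorem \ref{thm1} is proved. \qed

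\medskip
\noindent\textbf{Proof of Corollary \ref{cor1}.}
Part (1) is a case of Theorem \ref{thm1}(1). For (2), note that a product is square integrable exactly when each factor is. The flat factor always is. The factor $(F_j,m_j\omega_{F_j})$ is square integrable exactly when $m_j$ is an integer. The factor $(D_i,t_i\omega_{D_i})$ is square integrable exactly when $A^2(D_i,K_{D_i}^{1-t_i})\ne0$, that is, when $t_i>1-1/p_i$ \cite{FK}.

In a suitable frame, the weight of \S\ref{sec42} is the product of a Gaussian on $\C^l$, the functions $K_{D_i}^{1-t_i}$, and a bounded function on the big cell. Since $K_{D_i}\ge1/\Vol(D_i)$, this weight is bounded when all $t_i\ge1$. In that case \S\ref{sec42} gives a Bergman nondegenerate domain in $\C^n$. \qed

\end{document}
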